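\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\Qp}[1]{\left\llbracket #1 \right\rrbracket}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\BVM}{\mathrm{BVM}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Prv}{\mathrm{Pr}}
\DeclareMathOperator{\RO}{RO}

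\title[Sheaf semantics for $\LL_{\infty\infty}$]{Completeness and incompleteness of sheaf semantics for $\LL_{\infty\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Santiago Su\'arez and Viale proved that Gentzen's calculus for $\LL_{\infty\omega}$ is complete for Boolean valued models with the mixing property, that is, for sheaves on complete Boolean algebras. De Bondt showed that this fails for $\LL_{\omega_1\omega_1}$. We study which completeness theorems hold for $\LL_{\infty\infty}$, with relation symbols of any arity. Gentzen's calculus remains complete for theories whose infinite quantifiers are existential. With a choice rule, it is complete for all of $\LL_{\infty\infty}$ with respect to sheaves on ${<}\kappa$-complete algebras. For sheaves on complete algebras, every calculus with locally verifiable proofs which $\ZFC$ proves sound is incomplete. On the other hand, if there are a supercompact cardinal and a proper class of Woodin cardinals, then a set of axioms and one locally verifiable rule yield exactly the sentences of $\LL_{\infty\infty}$ valid in these sheaves. The soundness of the rule is equivalent to the existence of a supercompact cardinal.
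\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the completeness problem for $\LL_{\infty\infty}$ with respect to Boolean valued models with the mixing property. These models are the sheaves on complete Boolean algebras \cite{PV}, and we call a sentence \emph{$\Sh$-valid} if it has value $1$ in all of them.

The main theorem of Santiago Su\'arez and Viale \cite[Thm.~3.1]{SV} states that, for $\LL_{\infty\omega}$ in a first order signature, $\Sh$-validity coincides with validity in all Boolean valued models and with provability in Gentzen's calculus. They conjectured that the first of these equivalences fails for $\LL_{\infty\infty}$. De Bondt confirmed this, in unpublished work reported in \cite[Section 2]{SV2}. His result concerns one particular calculus, and leaves open whether some other calculus captures $\Sh$-validity.

We call a calculus \emph{local} if the existence of a proof can be verified in some rank initial segment $V_\alpha$ of the universe. Equivalently, its provability predicate is $\Sigma_2$. This is a generous notion: it covers Gentzen's calculus, and also calculi such as Karp's \cite{Karp}, whose axioms refer to power sets. We prove the following.
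\begin{itemize}
\item The theorem of \cite{SV} holds, in arbitrary signatures, for theories in which infinite strings are quantified only existentially (Thm.~\ref{thm:gentzen}). One universal quantifier on a countable string is enough to refute it.
\item Gentzen's calculus with a choice rule is complete for all of $\LL_{\infty\infty}$ with respect to sheaves on ${<}\kappa$-complete algebras (Thm.~\ref{thm:choice}).
\item Every local calculus which $\ZFC$ proves sound for $\Sh$-validity is incomplete. If $V=L$, no local calculus at all is sound and complete, even one using a set parameter (Thm.~\ref{thm:incomplete}).
\item If there are a supercompact cardinal and a proper class of Woodin cardinals, then a local calculus with a set of axioms and a single rule is sound and complete for $\Sh$-validity on all of $\LL_{\infty\infty}$ (Thm.~\ref{thm:large}). Moreover, above the supercompact, the next Woodin cardinal bounds the density of the algebra needed to satisfy a sentence (Thm.~\ref{thm:bound}).
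\end{itemize}
The last two items are the main results. They show that the existence of a sound and complete local calculus, with a parameter, is independent of $\ZFC$, granted the consistency of these large cardinals.

We add some comments on the scope of the results and on earlier work.
\begin{itemize}
\item The axioms in Thm.~\ref{thm:large} are the $\Sh$-valid sentences of size less than a fixed cardinal. So the theorem reduces a proper class of validities to a set. It does not give a syntactic description of that set.
\item Completeness of $\LL_{\infty\infty}$ for arbitrary Boolean valued models goes back to Karp \cite{Karp} and Mansfield \cite{Mansfield}. The concluding remarks of \cite{SV} ask whether it holds for relation symbols of infinite arity. The first part of Thm.~\ref{thm:gentzen} says that it does. The proof is the classical Lindenbaum algebra argument, and Karp's languages already admit such symbols, so we regard this part as implicit in her work.
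\item Our choice rule is a form of Karp's dependent choice. Esp\'indola \cite{Esp} proves sheaf completeness theorems for a system which, with excluded middle, is equivalent to Karp's. That system includes the distributive laws, which are not sound for the semantics considered here.
\item The proof of Thm.~\ref{thm:incomplete} is a G\"odel diagonalization, in the manner of Scott's undefinability theorem for Tarski validity (see \cite{Karp}). The additional step is to let the diagonal sentence speak about the inner models $L[A]$ of generic extensions.
\item The rule in Thm.~\ref{thm:large} is based on Kueker's approximations of formulae \cite{Kueker}. Its analysis combines supercompact reflection, as in Magidor \cite{Magidor}, with the stationary tower, used as in Woodin's proof that $\Omega$-validity is forcing invariant (see \cite{Larson}). Related links between Boolean valued second order logic, $\Omega$-logic and generic embeddings are due to Ikegami and V\"a\"an\"anen \cite{IV}; see also Usuba \cite{Usuba}.
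\end{itemize}

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:logics} fixes the syntax, the semantics and two proof systems.
\item Section \ref{sec:main} states the results.
\item Section \ref{sec:term} constructs term models.
\item Section \ref{sec:forcing} translates $\Sh$-validity into a statement about generic extensions.
\item Section \ref{sec:approx} compares a sentence with its small approximations.
\item Section \ref{sec:proofs} proves the results of Section \ref{sec:main}.
\item The Appendix gives an example separating the two proof systems, and we end with some open questions.
\end{itemize}

\section{The infinitary logic $\LL_{\infty\infty}$}\label{sec:logics}

\subsection{Syntax}

A \emph{signature} $\LL$ is a set of constants and relation symbols. The arity of a relation symbol may be any ordinal. Formulae are built from atomic ones by $\neg$, by conjunctions $\bigwedge\Phi$ of sets of formulae, and by quantifiers $\forall\bar v$ on sets of variables. The other logical symbols are abbreviations. In $\LL_{\kappa\lambda}$, conjunctions have size less than $\kappa$ and quantified strings have size less than $\lambda$.

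For every set $a$ there are a variable $v_a$ and an auxiliary constant $c_a$, which belongs to no signature. Auxiliary constants take over the role of free variables in proofs, so sequents consist of sentences. In the statements of the theorems, $T$ and $S$ are sets of $\LL$-sentences. This is no restriction, since free variables can be treated as constants of $\LL$.

Symbols and formulae are coded by sets in the usual way, a relation symbol carrying its arity. The syntactic notions are then $\Delta_1$. For $\kappa$ regular and uncountable we identify the $\LL_{\kappa\kappa}$-formulae with the formulae in $H_\kappa$. We often use L\'evy's theorem that $H_\kappa\prec_{\Sigma_1}V$ for every uncountable cardinal $\kappa$.

\subsection{Boolean valued semantics}

\begin{definition}\label{def:model}
Let $\B$ be a nontrivial complete Boolean algebra. A \emph{$\B$-valued model} $\M$ for $\LL$ consists of a nonempty set $M$, an element of $M$ for each constant, and values $\Qp{\sigma=\tau}$ and $\Qp{R(\bar\tau)}$ in $\B$, for $\sigma,\tau\in M$, $R\in\LL$ of arity $\alpha$ and $\bar\tau\in M^\alpha$, such that:
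\begin{enumerate}
\item[(A)] $\Qp{\tau=\tau}=1$, $\Qp{\sigma=\tau}=\Qp{\tau=\sigma}$ and $\Qp{\sigma=\tau}\wedge\Qp{\tau=\pi}\le\Qp{\sigma=\pi}$;
\item[(B)] $\bigwedge_{i<\alpha}\Qp{\sigma_i=\tau_i}\wedge\Qp{R(\bar\sigma)}\le\Qp{R(\bar\tau)}$.
\end{enumerate}
Values are extended to all formulae with parameters in $M$ by
\[
\Qp{\neg\phi}=\neg\Qp{\phi},\qquad \Qp{\textstyle\bigwedge\Phi}=\bigwedge_{\phi\in\Phi}\Qp{\phi},\qquad \Qp{\forall\bar v\,\phi}=\bigwedge_{\bar\tau\in M^{\bar v}}\Qp{\phi(\bar\tau)}.
\]
The model is \emph{full} for $\LL_{\kappa\kappa}$ if the last infimum is attained whenever $\forall\bar v\,\phi$ is in $\LL_{\kappa\kappa}$. It \emph{mixes} an antichain $D\subseteq\B$ if for every family $(\tau_b:b\in D)$ in $M$ there is $\tau\in M$ with $b\le\Qp{\tau=\tau_b}$ for all $b\in D$. It is a \emph{mixing model} if it mixes every antichain.
\end{definition}

\begin{definition}
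Let $\kappa$ be regular and uncountable. A $\B$-valued model is a \emph{$\kappa$-sheaf} if it is full for $\LL_{\kappa\kappa}$ and there is a dense subalgebra $\A\subseteq\B$ such that:
\begin{itemize}
\item $\A$ is closed under infima of size less than $\kappa$;
\item $\A$ contains the values of all $\LL_{\kappa\kappa}$-formulae;
\item the model mixes every antichain of $\A$ of size less than $\kappa$.
\end{itemize}
\end{definition}

In the terminology of \cite{SV}, a $\kappa$-sheaf is a well behaved $\A$-valued model. Mixing models are full for every $\LL_{\kappa\kappa}$ \cite[Section 2]{SV}, so they are $\kappa$-sheaves for every $\kappa$.

\subsection{Boolean validity}

We write $T\models_{\BVM}S$ if $\Qp{\bigwedge T}\le\Qp{\bigvee S}$ in all Boolean valued models. We write $T\models_{\Sh}S$ if this holds in all mixing models, and $T\models_\kappa S$ if it holds in all $\kappa$-sheaves. Thus $T\models_\Sh S$ if and only if $\bigwedge T\to\bigvee S$ is $\Sh$-valid.

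A \emph{countermodel} for a sentence $\phi$ is a pair $(\B,\M)$ where $\M$ is a mixing $\B$-valued model with $\Qp{\phi}\ne1$. If $\theta$ is a limit ordinal and $\phi,\B,\M\in V_\theta$, then whether $(\B,\M)$ is a countermodel for $\phi$ depends only on $V_\theta$.

\subsection{Proof systems}

Gentzen's calculus $\vdash$ has the axioms
\[
\phi\vdash\phi,\qquad\vdash t=t,\qquad\{t_i=u_i:i\in I\},\phi(\bar t)\vdash\phi(\bar u),
\]
the rules of weakening and cut, and the rules
\begin{gather*}
\frac{\Gamma\vdash\phi,\Delta}{\Gamma,\neg\phi\vdash\Delta}\qquad
\frac{\Gamma,\Phi\vdash\Delta}{\Gamma,\bigwedge\Phi\vdash\Delta}\qquad
\frac{\Gamma,\phi(\bar t)\vdash\Delta}{\Gamma,\forall\bar v\,\phi\vdash\Delta}\\[1ex]
\frac{\Gamma,\phi\vdash\Delta}{\Gamma\vdash\neg\phi,\Delta}\qquad
\frac{\Gamma\vdash\phi,\Delta\quad(\phi\in\Phi)}{\Gamma\vdash\bigwedge\Phi,\Delta}\qquad
\frac{\Gamma\vdash\phi(\bar c),\Delta}{\Gamma\vdash\forall\bar v\,\phi,\Delta}.
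\end{gather*}
Here $\bar t,\bar u$ are strings of constants, auxiliary or not. In the last rule $\bar c$ is an injective string of auxiliary constants not occurring in the conclusion. A proof is a well ordered sequence of sequents, each an axiom or obtained from earlier ones by a rule.

This is the calculus of \cite{SV}, with reflexivity of equality made explicit as in \cite{SV2}, and without the substitution rule, which we do not need. By the usual induction it is sound for all Boolean valued models, under every interpretation of the auxiliary constants.

The calculus $\vdash_\ch$ has in addition the \emph{choice rule}
\[
\frac{\Gamma,\ \{\phi_\xi(\bar c_\xi)\to\forall\bar v_\xi\,\phi_\xi:\xi<\gamma\}\vdash\Delta}{\Gamma\vdash\Delta}.
\]
Here $\gamma$ is any ordinal, the $\bar c_\xi$ are pairwise disjoint injective strings of auxiliary constants, and no member of $\bar c_\xi$ occurs in $\Gamma$, in $\Delta$, or in $\phi_\eta$ for $\eta\le\xi$. Provability in either calculus is a $\Sigma_1$ property.

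\section{Main model theoretic results}\label{sec:main}

\subsection{Completeness results in $\ZFC$}

Let $\mathcal E$ and $\mathcal U$ be the least classes of formulae such that:
\begin{itemize}
\item both contain the atomic formulae and are closed under $\bigwedge$;
\item negation maps each of them into the other;
\item $\mathcal E$ is closed under $\forall\bar v$ for finite $\bar v$, and $\mathcal U$ is closed under $\forall\bar v$ for all $\bar v$.
\end{itemize}
So a formula is in $\mathcal E$ when all its infinite quantifiers act existentially, and in $\mathcal U$ when they all act universally. Both classes contain $\LL_{\infty\omega}$.

\begin{theorem}\label{thm:gentzen}
Let $\LL$ be any signature and $T,S$ sets of $\LL_{\infty\infty}$-sentences. Then $T\vdash S$ if and only if $T\models_\BVM S$. If $T\subseteq\mathcal E$ and $S\subseteq\mathcal U$, both are equivalent to $T\models_\Sh S$.
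\end{theorem}

\begin{theorem}\label{thm:choice}
Let $\LL$ be any signature and $T,S$ sets of $\LL_{\infty\infty}$-sentences. For every regular uncountable $\kappa$ with $\LL,T,S\in H_\kappa$, we have $T\vdash_\ch S$ if and only if $T\models_\kappa S$.
\end{theorem}

\subsection{Incompleteness results}

We represent a calculus by a formula $\Prv(x,w)$ of set theory, read as ``$x$ is provable, using the parameter $w$''. Recall that the $\Sigma_2$ formulae are, provably in $\ZFC$, those equivalent to one of the form $\exists\alpha\,(x,w\in V_\alpha\wedge V_\alpha\models\rho(x,w))$.

\begin{theorem}\label{thm:incomplete}
Let $\Prv(x,w)$ be a $\Sigma_2$ formula and $p$ a set.
\begin{enumerate}
\item Suppose $\ZFC$ proves that $\Prv(x,w)$ implies that $x$ is an $\Sh$-valid sentence. If $\kappa$ is infinite and $p\in H_{\kappa^+}$, there is an $\Sh$-valid $\LL_{\kappa^+\omega_1}$-sentence $\phi$ such that $\Prv(\phi,p)$ fails.
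\item If $\Prv$ is $\Sigma_1$ and $p\in H_{\omega_1}$, there is an $\LL_{\omega_1\omega_1}$-sentence $\phi$ which is $\Sh$-valid if and only if $\Prv(\phi,p)$ fails.
\item If $V=L[A]$ for a set of ordinals $A$, there is an $\LL_{\infty\omega_1}$-sentence $\phi$ which is $\Sh$-valid if and only if $\Prv(\phi,p)$ fails.
\end{enumerate}
In each case the signature of $\phi$ consists of one binary relation symbol.
\end{theorem}

\begin{remark}
Part (1) also applies when soundness is proved from $\ZFC+\tau$ for a true $\Sigma_2$ sentence $\tau$, such as the existence of a huge cardinal. It suffices to replace $\Prv$ by $\Prv\wedge\tau$.
\end{remark}

\subsection{Completeness from large cardinals}

For sets $x,X$ define by recursion
\[
x^X=\{y^X:y\in x\cap X\}.
\]
For a sentence $\phi$, let $Y_\phi$ be the transitive closure of $\{\phi\}$. If $X\subseteq Y_\phi$ is sufficiently closed, then $\phi^X$ is again a sentence. Up to a renaming of symbols, it arises by restricting all conjunctions, quantified strings and arities in $\phi$ to $X$. If $\lambda$ is an uncountable cardinal and $|X|<\lambda$, then $\phi^X\in H_\lambda$.

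\begin{definition}
Let $\lambda$ be an uncountable cardinal, and let $\Ax_\lambda$ be the set of $\Sh$-valid sentences in $H_\lambda$. For a sentence $\phi$ of $\LL_{\infty\infty}$, in any signature, we write $\vdash_\lambda\phi$ if $\phi$ follows from $\Ax_\lambda$ by the \emph{approximation rule}:
\begin{quote}
there is $F:Y_\phi^{<\omega}\to Y_\phi$ such that $\phi^X\in\Ax_\lambda$ for every $X\subseteq Y_\phi$ of size less than $\lambda$ which is closed under $F$.
\end{quote}
\end{definition}

Whether $\vdash_\lambda\phi$ holds is decided in every $V_\theta$, $\theta$ a limit, which contains $\phi$, $\lambda$ and $\Ax_\lambda$. So this calculus is local, with parameter $(\lambda,\Ax_\lambda)$.

\begin{theorem}\label{thm:large}
Let $\lambda$ be an uncountable cardinal.
\begin{enumerate}
\item The calculus $\vdash_\lambda$ is sound for $\Sh$-validity if and only if there is a supercompact cardinal $\kappa\le\lambda$.
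\item If there is a proper class of Woodin cardinals, then $\vdash_\lambda\phi$ for every $\Sh$-valid $\phi$.
\end{enumerate}
Hence, if $\lambda$ is supercompact and there is a proper class of Woodin cardinals, then for all sets $T,S$ of $\LL_{\infty\infty}$-sentences
\[
T\models_\Sh S\quad\text{if and only if}\quad\vdash_\lambda\textstyle\bigwedge T\to\bigvee S.
\]
\end{theorem}

Both hypotheses hold if $\lambda$ is extendible. The same proof gives a L\"owenheim--Skolem theorem for the algebra of truth values.

\begin{theorem}\label{thm:bound}
Let $\kappa$ be supercompact and $\delta>\kappa$ Woodin. If a sentence $\psi\in V_\delta$ has positive value in some mixing model, then it has value $1$ in a mixing model whose algebra has a dense subset of size at most $\delta$.
\end{theorem}

By contrast, if $V=L[A]$ then no function which is $\Sigma_2$ in parameters bounds the rank of a least countermodel. Such a function would make $\Sh$-validity $\Sigma_2$, against Thm.~\ref{thm:incomplete}(3).

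\section{Term models}\label{sec:term}

Fix a regular uncountable $\kappa$ and a signature $\LL\in H_\kappa$. Let $M$ be the set of constants of $\LL$ together with the auxiliary constants in $H_\kappa$. Let $\mathcal F$ be the set of sentences in $H_\kappa$ built from $\LL$ and $M$. By regularity, $\mathcal F$ is closed under conjunctions of size less than $\kappa$. Also, if $\forall\bar v\,\phi\in\mathcal F$, then $\phi(\bar t)\in\mathcal F$ for all $\bar t\in M^{\bar v}$.

Suppose $\Gamma,\Delta\subseteq\mathcal F$ and $\Gamma\nvdash\Delta$. Preorder $\mathcal F$ by letting $\phi\le\psi$ when $\Gamma,\phi\vdash\psi,\Delta$. Let $\A$ be the associated partial order, and $[\phi]$ the class of $\phi$. By the propositional rules, $\A$ is a nontrivial Boolean algebra in which
\[
[\neg\phi]=\neg[\phi],\qquad[\textstyle\bigwedge\Phi]=\bigwedge_{\phi\in\Phi}[\phi]\quad(|\Phi|<\kappa).
\]
The members of $\Gamma$ have class $1$ and those of $\Delta$ have class $0$. Let $\B$ be the completion of $\A$. The inclusion of $\A$ in $\B$ is dense, so it preserves all infima which exist in $\A$.

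\begin{lemma}\label{lem:term}
Suppose that for every $\forall\bar v\,\phi\in\mathcal F$ we have in $\A$
\begin{equation}\label{eq:inf}
[\forall\bar v\,\phi]=\bigwedge_{\bar t\in M^{\bar v}}[\phi(\bar t)].
\end{equation}
Then there is a $\B$-valued model $\M$ with domain $M$, in which each member of $M$ denotes itself, such that $\Qp{\phi}=[\phi]$ for all $\phi\in\mathcal F$.
\end{lemma}

\begin{proof}
Put $\Qp{\phi}=[\phi]$ for atomic $\phi$. Condition (A) follows from the equality axioms. For (B), let $R$ have arity $\alpha$ and $\bar t,\bar u\in M^\alpha$. Since $\alpha<\kappa$, the conjunction of the equations $t_i=u_i$ is in $\mathcal F$. The left rule for $\bigwedge$ and the last equality axiom give
\[
\bigwedge_{i<\alpha}[t_i=u_i]\wedge[R(\bar t)]=\Big[\bigwedge_{i<\alpha}t_i=u_i\Big]\wedge[R(\bar t)]\le[R(\bar u)].
\]
Now $\Qp{\phi}=[\phi]$ follows by induction on the height of $\phi$, using \eqref{eq:inf} at quantifiers.
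\end{proof}

Note that $[\forall\bar v\,\phi]\le[\phi(\bar t)]$ always holds, by the left rule for $\forall$. So only one inequality in \eqref{eq:inf} will need checking.

\section{Mixing models and generic extensions}\label{sec:forcing}

The correspondence between mixing models and names for structures is well known, and is used in \cite{SV} for $\LL_{\infty\omega}$. We need it for infinite strings and infinite arities, so we give the proof. Generic extensions are always by set forcing. Tarski satisfaction in $V[G]$ refers to all strings in $V[G]$.

Let $\M$ be a $\B$-valued model and $G\subseteq\B$ a $V$-generic filter. In $V[G]$ define a Tarski structure $\M/G$. Its domain is the quotient of $M$ by the relation $\Qp{\sigma=\tau}\in G$, and we write $\tau/G$ for the class of $\tau$. A symbol $R$ of arity $\alpha$ is interpreted by
\[
\{\bar\tau/G:\bar\tau\in M^\alpha\cap V,\ \Qp{R(\bar\tau)}\in G\}.
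\]

\begin{lemma}\label{lem:truth}
Let $\phi\in V$ be a formula and $\bar\tau\in V$ an assignment of its free variables in $M$.
\begin{enumerate}
\item If $\phi\in\mathcal E$ and $\Qp{\phi(\bar\tau)}\in G$, then $\M/G\models\phi(\bar\tau/G)$.
\item If $\phi\in\mathcal U$ and $\M/G\models\phi(\bar\tau/G)$, then $\Qp{\phi(\bar\tau)}\in G$.
\item If $\M$ is mixing, both implications hold for every $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by simultaneous induction. By genericity, a subset of $\B$ lying in $V$ is contained in $G$ if and only if its infimum is in $G$.

For atomic formulae, the only point to check is (2) for a relation symbol. If $R(\bar\tau/G)$ holds, there is $\bar\sigma\in V$ with $\Qp{R(\bar\sigma)}\in G$ and $\Qp{\sigma_i=\tau_i}\in G$ for all $i$. The infimum of the latter values is in $G$, so $\Qp{R(\bar\tau)}\in G$ by (B).

Negation exchanges the two implications, and conjunction preserves each.

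Next, $\Qp{\forall\bar v\,\phi}\in G$ if and only if $\Qp{\phi(\bar\sigma)}\in G$ for all $\bar\sigma\in M^{\bar v}\cap V$. This gives the quantifier step for the implication in (2). It also gives the step for the implication in (1), provided that
\begin{equation}\label{eq:strings}
\text{every map in $V[G]$ from $\bar v$ to $\M/G$ equals $\bar\sigma/G$ for some $\bar\sigma\in V$.}
\end{equation}
This is clear when $\bar v$ is finite. Suppose that $\M$ is mixing and $\bar v\in V$ is arbitrary. Lift the given map to a function $f:\bar v\to M$ in $V[G]$, and let $\dot f$ be a name for $f$ which is forced to be such a function. For each $v\in\bar v$, the nonzero values $\|\dot f(\check v)=\check\pi\|$, for $\pi\in M$, form an antichain. In $V$, choose $\sigma_v$ with $\|\dot f(\check v)=\check\pi\|\le\Qp{\sigma_v=\pi}$ for all $\pi$. Then $\sigma_v/G=f(v)/G$ for all $v$, which proves \eqref{eq:strings}.
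\end{proof}

\begin{lemma}\label{lem:names}
If a poset $\mathbb P$ forces that the sentence $\psi$ has a Tarski model, then $\psi$ has value $1$ in a mixing $\RO(\mathbb P)$-valued model.
\end{lemma}

\begin{proof}
Let $\dot{\mathfrak A}$ be a name for such a model. Let $M$ be a set of names forced to be in $\dot{\mathfrak A}$, such that every name forced to be in $\dot{\mathfrak A}$ is forced to equal one in $M$. Interpret each constant by a name for its interpretation. Give each atomic formula the Boolean value of the statement that it holds in $\dot{\mathfrak A}$.

Conditions (A) and (B) are clear, and the resulting model $\M$ inherits the mixing property from $V^{\RO(\mathbb P)}$. For generic $G$, the map $\tau/G\mapsto\tau_G$ is an isomorphism of $\M/G$ with $\dot{\mathfrak A}_G$; for relation symbols of infinite arity this uses \eqref{eq:strings}. By Lemma \ref{lem:truth}(3), $\Qp{\psi}$ belongs to every generic filter, so it is $1$.
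\end{proof}

\begin{corollary}\label{cor:generic}
A sentence $\phi$ fails to be $\Sh$-valid if and only if $\neg\phi$ has a Tarski model in some generic extension.
\end{corollary}

\begin{proof}
Given a countermodel, force with its algebra below $\neg\Qp{\phi}$ and apply Lemma \ref{lem:truth}(3). Conversely, apply Lemma \ref{lem:names} below a suitable condition.
\end{proof}

We can now express forcibility over $H_{\omega_1}$ by a sentence in the signature $\{\in\}$. Let $(\chi_n(u,w):n<\omega)$ be a recursive list of the first order $\in$-formulae in two free variables.

\begin{lemma}\label{lem:coding}
There is a $\Delta_1$ function $\Phi(n,a)$, defined for $n<\omega$ and all sets $a$, for which $\ZFC$ proves the following. If $\kappa$ is infinite and $a\in H_{\kappa^+}$, then $\Phi(n,a)$ is an $\LL_{\kappa^+\omega_1}$-sentence. It fails to be $\Sh$-valid if and only if, in some generic extension, $a\in H_{\omega_1}$ and $H_{\omega_1}\models\chi_n(n,a)$.
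\end{lemma}

\begin{proof}
Let $\bar v=(v_k:k<\omega)$, and let $\mathrm{en}(y,\bar v)$ be $\forall z\,(z\in y\leftrightarrow\bigvee_kz=v_k)$. Let $\Theta$ be the conjunction of extensionality and
\[
\neg\exists\bar v\bigwedge_kv_{k+1}\in v_k,\qquad\forall\bar v\,\exists y\,\mathrm{en}(y,\bar v),\qquad\forall y\,(\exists z\,(z\in y)\to\exists\bar v\,\mathrm{en}(y,\bar v)).
\]
A Tarski model of $\Theta$ is isomorphic to a nonempty transitive set which consists of countable sets and contains all its countable subsets. So the Tarski models of $\Theta$ are exactly the copies of $H_{\omega_1}$.

Define by recursion, with a suitable choice of bound variables,
\[
D_a(x):=\forall y\,\Big(y\in x\to\bigvee_{b\in a}D_b(y)\Big)\wedge\bigwedge_{b\in a}\exists y\,(y\in x\wedge D_b(y)).
\]
By induction, an element $x$ of a transitive set satisfies $D_a$ there if and only if $x=a$. Put
\[
\Phi(n,a):=\neg\big(\Theta\wedge\exists u\,\exists w\,(D_n(u)\wedge D_a(w)\wedge\chi_n(u,w))\big)
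\]
and apply Corollary \ref{cor:generic}.
\end{proof}

The function $\Phi$ is computed in the same way in $H_{\omega_1}$, in inner models and in generic extensions.

\section{Small approximations of a sentence}\label{sec:approx}

A set $\mathcal S\subseteq\mathcal P(Y)$ is \emph{stationary} if for every $F:Y^{<\omega}\to Y$ some member of $\mathcal S$ is closed under $F$. Thus $\vdash_\lambda\phi$ fails exactly when
\[
\{X\subseteq Y_\phi:|X|<\lambda,\ \phi^X\notin\Ax_\lambda\}
\]
is stationary. For an ordinal $\rho$, let $\Val_\rho$ be the class of sentences with no countermodel in $V_\rho$.

\begin{fact}\label{fac:collapse}
Let $j$ be an elementary embedding between transitive sets or classes, and $Y$ a transitive set in its domain. Then $j(x)^{j[Y]}=x$ for all $x\in Y$.
\end{fact}

\begin{proof}
Since $x\subseteq Y$, we have $j(x)\cap j[Y]=j[x]$. Now use induction on $x$.
\end{proof}

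The first lemma passes from a countermodel for $\phi$ to countermodels for its approximations.

\begin{lemma}\label{lem:down}
If $\kappa$ is supercompact and the sentence $\phi$ is not $\Sh$-valid, then the set of $X\subseteq Y_\phi$ such that $|X|<\kappa$ and $\phi^X$ is a sentence with a countermodel in $V_\kappa$ is stationary.
\end{lemma}

\begin{proof}
Let $Y=Y_\phi$ and $F:Y^{<\omega}\to Y$. Choose a limit ordinal $\theta$ such that $V_\theta$ contains $Y$ and a countermodel for $\phi$. Let $j:V\to N$ have critical point $\kappa$, with $j(\kappa)>|V_\theta|$ and $N$ closed under sequences of length $|V_\theta|$.

Then $V_\theta\subseteq N$, so in $N$ the sentence $\phi$ has a countermodel of rank less than $j(\kappa)$. The set $X=j[Y]$ is in $N$, has size less than $j(\kappa)$ there, and is closed under $j(F)$. By Fact \ref{fac:collapse}, $j(\phi)^X=\phi$. By elementarity, in $V$ there is a set closed under $F$ with the required properties.
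\end{proof}

For the converse direction we use Woodin's theorem on the full stationary tower; see \cite[Ch.~2]{Larson}. The conditions of $\mathbb P_{<\delta}$ are the sets $\mathcal S\in V_\delta$ which are stationary in $\mathcal P(\bigcup\mathcal S)$.

\begin{theorem}[Woodin]\label{thm:tower}
Let $\delta$ be a Woodin cardinal and $G\subseteq\mathbb P_{<\delta}$ generic. In $V[G]$ there is an elementary embedding $j:V\to N$, with $N$ transitive, such that $j(\delta)=\delta$, $N$ is closed under sequences of length less than $\delta$, and $j[\bigcup\mathcal S]\in j(\mathcal S)$ for every $\mathcal S\in G$. In particular $V_\delta^N=V_\delta^{V[G]}$.
\end{theorem}

\begin{lemma}\label{lem:up}
Let $\delta$ be Woodin, $\rho<\delta$, and $\phi\in V_\delta$ a sentence. Suppose that
\[
\mathcal S=\{X\subseteq Y_\phi:\phi^X\notin\Val_\rho\}
\]
is stationary. Then $\phi$ has value $0$ in a mixing model whose algebra has a dense subset of size at most $\delta$.
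\end{lemma}

\begin{proof}
We have $\bigcup\mathcal S=Y_\phi$ and $\mathcal S\in\mathbb P_{<\delta}$. Let $G$ be generic with $\mathcal S\in G$, and let $j:V\to N$ be as in Thm.~\ref{thm:tower}. Then $j[Y_\phi]\in j(\mathcal S)$, and $j(\phi)^{j[Y_\phi]}=\phi$ by Fact \ref{fac:collapse}. So $N$ satisfies $\phi\notin\Val_{j(\rho)}$. Since $\phi$ is a sentence, it has a countermodel $(\B,\M)$ in $N$ of rank less than $j(\rho)<\delta$. As $V_\delta^N=V_\delta^{V[G]}$, this is a countermodel in $V[G]$ as well. Also $|\B|<\delta$, because $\delta$ is inaccessible in $N$.

By Lemma \ref{lem:truth}(3) in $V[G]$, forcing with $\B$ below $\neg\Qp{\phi}$ adds a Tarski model of $\neg\phi$. Hence there is a name $\dot{\mathbb Q}$ for a partial order on an ordinal less than $\delta$ such that
\[
(\mathbb P_{<\delta}\restriction\mathcal S)*\dot{\mathbb Q}
\]
forces over $V$ that $\neg\phi$ has a Tarski model. The conditions of the form $(a,\check\xi)$ with $\xi<\delta$ are dense in this iteration, and there are at most $\delta$ of them. Now apply Lemma \ref{lem:names}.
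\end{proof}

\section{Proofs of the model theoretic results}\label{sec:proofs}

\subsection{Proof of Thm.~\ref{thm:gentzen}}

By soundness, $T\vdash S$ implies $T\models_\BVM S$, which trivially implies $T\models_\Sh S$.

Suppose $T\nvdash S$. Choose a regular uncountable $\kappa$ with $\LL,T,S\in H_\kappa$, and apply Section \ref{sec:term} with $\Gamma=T$ and $\Delta=S$. To check \eqref{eq:inf}, let $[\psi]\le[\phi(\bar t)]$ for all $\bar t$. Fewer than $\kappa$ auxiliary constants occur in $\psi$ and $\phi$, and none in $T,S$. So $M$ contains an injective string $\bar c$ of auxiliary constants occurring in none of them. From $T,\psi\vdash\phi(\bar c),S$ we infer $T,\psi\vdash\forall\bar v\,\phi,S$, that is, $[\psi]\le[\forall\bar v\,\phi]$. Lemma \ref{lem:term} now gives a model with $\Qp{\bigwedge T}=1$ and $\Qp{\bigvee S}=0$. Hence $T\not\models_\BVM S$.

Finally, let $T\subseteq\mathcal E$ and $S\subseteq\mathcal U$, and suppose that $b=\Qp{\bigwedge T}\wedge\neg\Qp{\bigvee S}$ is positive in some model $\M$. Take a generic $G$ containing $b$. By Lemma \ref{lem:truth}(1) and (2), $\M/G$ satisfies every member of $T$ and no member of $S$. By Corollary \ref{cor:generic}, $T\not\models_\Sh S$.\qed

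\subsection{Proof of Thm.~\ref{thm:choice}}

Suppose $T\vdash_\ch S$. Since $H_\kappa\prec_{\Sigma_1}V$, there is a proof in $H_\kappa$, and all its formulae are in $\LL_{\kappa\kappa}$. So it is enough to show that the choice rule, for such formulae, is sound in a model which is full for $\LL_{\kappa\kappa}$.

Fix an interpretation of the auxiliary constants. By recursion on $\xi$, use fullness to reinterpret $\bar c_\xi$ so that $\Qp{\phi_\xi(\bar c_\xi)}=\Qp{\forall\bar v_\xi\,\phi_\xi}$. By the side conditions, later steps do not disturb this equation, and no step changes the values of $\Gamma$ and $\Delta$. At the end all the extra hypotheses in the premise have value $1$. The premise therefore gives $\Qp{\bigwedge\Gamma}\le\Qp{\bigvee\Delta}$.

Conversely, suppose $T\nvdash_\ch S$. List the sentences of $\mathcal F$ which begin with $\forall$ as $\psi_\xi=\forall\bar v_\xi\,\phi_\xi$, for $\xi<\gamma$, without repetitions and in order of nondecreasing set theoretic rank. Put
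\[
\bar c_\xi=(c_{(\psi_\xi,v)}:v\in\bar v_\xi),\qquad\mathcal H=\{\phi_\xi(\bar c_\xi)\to\psi_\xi:\xi<\gamma\}.
\]
The members of $\bar c_\xi$ are in $M$. Their rank exceeds that of $\psi_\xi$, so they do not occur in $\phi_\eta$ for $\eta\le\xi$. Thus the side conditions of the choice rule hold, and it follows that $T\cup\mathcal H\nvdash S$.

Apply Section \ref{sec:term} with $\Gamma=T\cup\mathcal H$ and $\Delta=S$. We have $[\psi_\xi]=[\phi_\xi(\bar c_\xi)]$, so \eqref{eq:inf} holds and the infimum is attained. The model of Lemma \ref{lem:term} is therefore full for $\LL_{\kappa\kappa}$, and the values of $\LL_{\kappa\kappa}$-formulae lie in $\A$. It gives value $1$ to $\bigwedge T$ and $0$ to $\bigvee S$.

It remains to check mixing. Let $\{[\theta_i]:i\in I\}$ be an antichain of $\A$, listed without repetitions, with $|I|<\kappa$. Given $t_i\in M$ for $i\in I$, let
\[
\mu(v):=\bigwedge_{i\in I}(\theta_i\to v=t_i).
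\]
Then $[\theta_i]\le[\mu(t_i)]$ for each $i$, and $\bigwedge_i\neg[\theta_i]\le[\mu(t)]$ for every $t$. Hence $\Qp{\exists v\,\mu}=1$. By fullness there is $t$ with $[\mu(t)]=1$, that is, $[\theta_i]\le\Qp{t=t_i}$ for all $i$. So the model is a $\kappa$-sheaf, and $T\not\models_\kappa S$.\qed

\subsection{Proof of Thm.~\ref{thm:incomplete}}

Write $\Prv(x,w)$ as $\exists\alpha\,(x,w\in V_\alpha\wedge V_\alpha\models\rho(x,w))$. Let $C(A,\alpha,N,x,w)$ be the statement
\begin{quote}
$A$ is a set of ordinals, $N=V_\alpha\cap L[A]$, $x,w\in N$, and $N\models\rho(x,w)$.
\end{quote}
The inclusion $N\subseteq V_\alpha\cap L[A]$ is $\Sigma_1$, the reverse inclusion is $\Pi_1$, and the other clauses are $\Delta_1$. So $C$ is absolute between $H_{\omega_1}$ and the universe. It is also absolute between $V$ and its generic extensions, since these compute the same $L[A]$. Moreover, $C(A,\alpha,N,x,w)$ holds for some $\alpha,N$ if and only if $x,w\in L[A]$ and $L[A]\models\Prv(x,w)$.

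\medskip\noindent\emph{Part (1).} Let $e$ be the index of the formula
\[
\chi_e(u,w):=\exists A\,\exists\alpha\,\exists N\ C(A,\alpha,N,\Phi(u,w),w),
\]
and let $\phi=\Phi(e,p)$. We claim that $\ZFC$ proves, for all $p$:
\begin{quote}
$(\dagger)$\quad $\phi$ is not $\Sh$-valid if and only if in some generic extension there is a set of ordinals $A$ with $p\in L[A]$ and $L[A]\models\Prv(\phi,p)$.
\end{quote}
From left to right this follows from Lemma \ref{lem:coding} and the absoluteness of $C$. For the other direction, take $A,\alpha,N$ in a generic extension with $C(A,\alpha,N,\phi,p)$, and force further to make them hereditarily countable. In the resulting extension $p\in H_{\omega_1}$ and $H_{\omega_1}\models\chi_e(e,p)$, so Lemma \ref{lem:coding} applies.

Suppose that $\phi$ is not $\Sh$-valid. Take $A$ as in $(\dagger)$ and let $W=L[A]$, a model of $\ZFC$. Since $W\models\Prv(\phi,p)$ and $\ZFC$ proves soundness, $\phi$ is $\Sh$-valid in $W$. But $\phi=\Phi(e,p)^W$, and the right side of $(\dagger)$ holds in $W$, as witnessed by $A$ and the trivial forcing. So $\phi$ is not $\Sh$-valid in $W$. This contradiction shows that $\phi$ is $\Sh$-valid.

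Now suppose that $\Prv(\phi,p)$ holds, as witnessed by $V_\alpha$. Choose a set of ordinals $A$ with $V_\alpha\in L[A]$. Then $L[A]\models\Prv(\phi,p)$, so by $(\dagger)$ the sentence $\phi$ is not $\Sh$-valid. This contradicts the previous paragraph.

\medskip\noindent\emph{Part (2).} Let $\chi_e(u,w)$ be $\Prv(\Phi(u,w),w)$, with $\Prv$ in its $\Sigma_1$ form, and let $\phi=\Phi(e,p)$. By the L\'evy--Shoenfield absoluteness theorem, a $\Sigma_1$ statement with parameters in $H_{\omega_1}^V$ has the same truth value in $V$ and in the $H_{\omega_1}$ of any generic extension. So by Lemma \ref{lem:coding}, $\phi$ is not $\Sh$-valid if and only if $\Prv(\phi,p)$.

\medskip\noindent\emph{Part (3).} Let $\chi_e(u,w)$ say that $w$ is a pair $(w_0,w_1)$ and
\[
\exists\alpha\,\exists N\ C(w_1,\alpha,N,\Phi(u,w),w_0).
\]
Let $\phi=\Phi(e,(p,A))$. Arguing as for $(\dagger)$, now with $A$ fixed, we see that $\phi$ is not $\Sh$-valid if and only if $L[A]\models\Prv(\phi,p)$. Since $V=L[A]$, this is the claim.\qed

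\subsection{Proof of Thm.~\ref{thm:large}}

\emph{Part (2).} Choose $\rho$ such that every sentence in $H_\lambda\setminus\Ax_\lambda$ has a countermodel in $V_\rho$. Suppose that $\vdash_\lambda\phi$ fails. Then stationarily many $X\subseteq Y_\phi$ satisfy $\phi^X\in H_\lambda\setminus\Ax_\lambda$, and for these $\phi^X\notin\Val_\rho$. Apply Lemma \ref{lem:up} with a Woodin cardinal above $\rho$ and the rank of $\phi$. It shows that $\phi$ is not $\Sh$-valid.

\medskip\noindent\emph{Part (1).} If $\kappa\le\lambda$ is supercompact and $\phi$ is not $\Sh$-valid, then $\vdash_\lambda\phi$ fails by Lemma \ref{lem:down}.

For the converse we use the following theorem of Magidor \cite{Magidor}. If every structure in a finite first order signature has a substructure of size less than $\lambda$ with the same second order theory, then some cardinal $\kappa\le\lambda$ is supercompact.

Fix a constant $d$. For a transitive set $W$, let $\psi_W$ be the sentence
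\[
\exists v\,(v\ne d)\ \wedge\ \bigwedge_{b\in W}\forall(v_a:a\in b)\bigvee_{y\in W,\ y\subseteq b}\Big(\bigwedge_{a\in y}v_a=d\ \wedge\bigwedge_{a\in b\setminus y}v_a\ne d\Big).
\]
The map $W\mapsto\psi_W$ is $\Delta_1$. The sentence $\psi_W$ has a Tarski model if and only if every subset of a member of $W$ belongs to $W$.

Assume that $\vdash_\lambda$ is sound. Let $\mathfrak A$ be a structure in a finite first order signature, and $\theta>\omega$ a limit ordinal with $\mathfrak A\in V_\theta$. The sentence $\phi=\neg\psi_{V_\theta}$ is not $\Sh$-valid, so $\vdash_\lambda\phi$ fails. Thus the sets $X\subseteq Y_\phi$ with $|X|<\lambda$ and $\phi^X\notin\Ax_\lambda$ form a stationary set.

Fix a large regular $\nu$. There is $F:Y_\phi^{<\omega}\to Y_\phi$ such that, for each $X$ closed under $F$, the Skolem hull of $X\cup\{\mathfrak A,V_\theta,\phi\}$ in $H_\nu$ meets $Y_\phi$ exactly in $X$. Hence there is $Z\prec H_\nu$ with $|Z|<\lambda$, containing $\mathfrak A$, $V_\theta$ and $\phi$, such that $\phi^{Z\cap Y_\phi}\notin\Ax_\lambda$.

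Let $\pi$ be the inverse of the transitive collapse of $Z$, with $\pi(W)=V_\theta$ and $\pi(\bar{\mathfrak A})=\mathfrak A$. By Fact \ref{fac:collapse},
\[
\phi^{Z\cap Y_\phi}=\pi^{-1}(\phi)=\neg\psi_W.
\]
This sentence is in $H_\lambda\setminus\Ax_\lambda$, so $\psi_W$ has a Tarski model in a generic extension. In particular, every subset in $V$ of a member of $W$ belongs to $W$. Since $W$ is also closed under finite products, it computes the second order theory of $\bar{\mathfrak A}$ correctly. So does $V_\theta$ for $\mathfrak A$, and by elementarity the two theories agree. Finally, $\pi$ maps $\bar{\mathfrak A}$ isomorphically onto a substructure of $\mathfrak A$ of size less than $\lambda$. Magidor's theorem now applies.\qed

\subsection{Proof of Thm.~\ref{thm:bound}}

The sentence $\phi=\neg\psi$ is in $V_\delta$ and is not $\Sh$-valid. By Lemma \ref{lem:down}, the set $\{X\subseteq Y_\phi:\phi^X\notin\Val_\kappa\}$ is stationary. Apply Lemma \ref{lem:up} with $\rho=\kappa$.\qed

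\section{Appendix}

The next example shows that the hypothesis $T\subseteq\mathcal E$ in Thm.~\ref{thm:gentzen} cannot be relaxed to admit a single universal quantifier on a countable string. It also shows that $\vdash_\ch$ is stronger than $\vdash$. The existence of a consistent $\LL_{\omega_1\omega_1}$-sentence with no mixing model is De Bondt's result; we include an example for the reader's convenience.

\begin{fact}
Let $d_0,d_1$ be constants and $P_n$, for $n<\omega$, relation symbols of arity $0$. Let $\psi$ be the sentence
\[
d_0\ne d_1\ \wedge\ \forall(v_n:n<\omega)\bigvee_{n<\omega}\neg(v_n=d_1\leftrightarrow P_n).
\]
Then $\psi\nvdash\emptyset$, while $\psi\models_\Sh\emptyset$ and $\psi\vdash_\ch\emptyset$.
\end{fact}

\begin{proof}
Let $\B$ be the Cohen algebra and $M=\{0,1\}$, with two valued equality and with $d_i$ interpreted by $i$. Let $\Qp{P_n}$ be the value of the statement that the $n$th digit of the generic real is $1$. The generic real differs from every $f\in2^\omega\cap V$, so $\Qp{\psi}=1$. Hence $\psi\nvdash\emptyset$.

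In an $\omega_1$-sheaf, and in particular in a mixing model, we can choose $\tau_n$ with $\Qp{P_n}\le\Qp{\tau_n=d_1}$ and $\neg\Qp{P_n}\le\Qp{\tau_n=d_0}$. Then $\Qp{d_0\ne d_1}\le\Qp{\tau_n=d_1\leftrightarrow P_n}$ for every $n$, so $\Qp{\psi}=0$. Thus $\psi\models_\Sh\emptyset$, and $\psi\vdash_\ch\emptyset$ by Thm.~\ref{thm:choice}.
\end{proof}

\section*{Concluding remarks}

By Thms.~\ref{thm:gentzen} and \ref{thm:choice}, one has a syntactic completeness theorem for all of $\LL_{\infty\infty}$ after giving up either mixing or the completeness of the algebra. By Thm.~\ref{thm:incomplete}, if both are kept, then no complete local calculus can be proved sound in $\ZFC$. Thm.~\ref{thm:large} recovers one from large cardinals, at the price of a set of semantically defined axioms. We do not know whether that price can be avoided.

\begin{question}
Do large cardinals imply that the class of $\Sh$-valid sentences of $\LL_{\infty\infty}$ is $\Sigma_2$ without parameters? Do they imply that it is $\Sigma_1$ in some parameter?
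\end{question}

By Thm.~\ref{thm:incomplete}(2), a parameter as in the second question cannot be hereditarily countable. In view of Corollary \ref{cor:generic}, both questions are of the kind addressed by Woodin's $\Omega$-conjecture.

The supercompact cardinal in Thm.~\ref{thm:large} is necessary for the soundness of the approximation rule. We have no corresponding result for the Woodin cardinals.

\begin{question}
If $\lambda$ is supercompact, must $\vdash_\lambda$ be complete?
\end{question}

\end{document}
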